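\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\p}{\partial}
\newcommand{\res}{\mathop{\rm res}}
\newcommand{\head}[1]{\par\medskip{\em #1}.\ }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf\large Hamiltonian Structures of the Supersymmetric Harry Dym System}
\vspace{0.4in}
\begin{center}
\begin{minipage}{5in}
{\bf ABSTRACT}\hspace{.2in} Liu's two-superfield Harry Dym hierarchy is
proved to be bi-Hamiltonian, as he conjectured. One structure is nonlocal,
and this cannot be avoided: up to a constant factor the system has exactly
one local Hamiltonian operator. For Lax operators of every even order, the
Harry Dym type flows are linked in both directions with the Manin--Radul
flows.
\end{minipage}
\end{center}
\vspace{0.3in}

A supersymmetric integrable model need not inherit the Hamiltonian
structures of its bosonic limit in local form. The super Korteweg--de Vries
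(KdV) equation [1,2] is the standard example: one of its two structures is
nonlocal [3].

For the Harry Dym (HD) equation, Liu [4] found a supersymmetric system (sHD)
of two superfields. He placed it in the last of four classes of Lax
equations, labelled $r=0,1,2,3$. He conjectured that sHD is bi-Hamiltonian
and asked how the classes are related. Later work has concentrated on
equations for one superfield. Brunelli, Das and Popowicz [5] obtained several
of these, among them a reduction of sHD. For that reduction, Liu, Popowicz
and Tian [6,7] found a bi-Hamiltonian structure and a superconformal link
with the super modified KdV equation. Similar links are known for $N=2$
equations [8]. The local operator in [6] is extracted from the cubic
$r$-matrix bracket for the two-field Lax operator, so no priority is claimed
here for the existence of a first structure.

This Note treats the unreduced system. Theorem 1 gives a compatible pair of
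Hamiltonian operators generating every flow, and it contains the pair of
[6,7]. Theorem 2 classifies the local Hamiltonian operators. Theorem 3 relates
$r=3$ to $r=0,1$ at every order, by changes of coordinates which need not be
superconformal. To my knowledge these results are new. We also show that the
$r=2$ flows do not commute, which corrects a statement in [4].

Our conventions are as follows. We put $D=\p_\theta+\theta\p$. A subscript
$\ge r$ or $<r$ selects powers of $D$, and $+$ stands for $\ge0$. The
coefficient of $D^{-1}$ is written $\res$. The symbol $\int$ means
$\int dx\,d\theta$, and $\langle\,,\rangle$ is the integral of the sum of
products of corresponding entries. For operators $X,Y$ of parities $|X|,|Y|$
and an even field $f$ we have the standard rules [1]
\begin{equation}\label{res}
\begin{gathered}
\int\res XY=(-1)^{|X||Y|}\int\res YX,\qquad \res fY=\res Yf=f\res Y,\\
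D(\res Y)=\res\big(DY-(-1)^{|Y|}YD\big).
\end{gathered}
\end{equation}
A Hamiltonian operator is a skew operator satisfying the Jacobi identity,
understood as in [9] when the operator is nonlocal. To apply [9], let the
superfields take values in any Grassmann algebra with a finite even number of
generators, and follow $\int$ by the coefficient of the top monomial. The
pairing is then real and nondegenerate, and our operators become ordinary
matrix operators in finitely many real fields.

We start from the bosonic picture. With $h=1/u$, the HD equation belonging to
the Lax operator $u\p^2$ is
\[
h_t=-\tfrac12(h^{-1/2})_{xxx}.
\]
It has the two local Hamiltonian operators $\p^3$ and $h\p+\p h$, and the
nonlocal one $(h\p+\p h)\p^{-3}(h\p+\p h)$.

The sHD hierarchy is
\begin{equation}\label{lax}
L_{t_s}=[(L^s)_{\ge3},L],\qquad L=u\p^2+\alpha\p D,\qquad
s=\tfrac32,\tfrac52,\dots,
\end{equation}
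with $u$ even and $\alpha$ odd, and sHD is the flow $s=\frac32$. We factorize
$L$ by means of two even superfields:
\begin{equation}\label{pq}
L=q^{-1}Dp^{-1}D^3,\qquad u=\frac1{pq},\qquad \alpha=-u\,\frac{(Dp)}{p}.
\end{equation}
Every $(u,\alpha)$ with $u>0$ has this form, and $(p,q)$ is unique up to
$(cp,q/c)$ with $c$ constant. We shall see that sHD becomes
\begin{equation}\label{shd}
p_t=-\tfrac12D^3\big(q^{-3/2}D^3p^{-1/2}\big),\qquad
q_t=-\tfrac12D^3\big(p^{-3/2}D^3q^{-1/2}\big).
\end{equation}

The gradient $\delta H=(\xi,\eta)$ of an even functional has odd entries and
is defined by the variation $\int(\xi\,\delta p+\eta\,\delta q)$. For $f$ even
and $\sigma$ odd put $\mu=\frac12(Df)+\sigma$, $\nu=\frac12(Df)-\sigma$, and
\begin{equation}\label{M}
M\begin{pmatrix}f\\ \sigma\end{pmatrix}=
\begin{pmatrix}fp_x+\mu(Dp)+2p(D\nu)\\ fq_x+\nu(Dq)+2q(D\mu)\end{pmatrix}.
\end{equation}
Integration by parts gives the adjoint
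\[
M^*\begin{pmatrix}\xi\\ \eta\end{pmatrix}=
\begin{pmatrix}-p\xi_x-q\eta_x-\frac12D\big((Dp)\xi+(Dq)\eta\big)\\
q(D\eta)+D(q\eta)-p(D\xi)-D(p\xi)\end{pmatrix}.
\]
Finally let
\begin{equation}\label{JK}
J=\begin{pmatrix}0&D^3\\ D^3&0\end{pmatrix},\quad
C=\begin{pmatrix}\frac12D^5&0\\ 0&2D^3\end{pmatrix},\quad
K=-MC^{-1}M^*,\quad H_s=-\frac1s\int\res L^s .
\end{equation}

\head{Theorem 1} $J$ and $K$ are compatible Hamiltonian operators. Each flow
(\ref{lax}) is induced through (\ref{pq}) by
\begin{equation}\label{len}
(p,q)_{t_s}=J\,\delta H_{s-1}=K\,\delta H_s .
\end{equation}
The last equality means that there is a local pair $e_s=(f_s,\sigma_s)$ with
\begin{equation}\label{len2}
J\,\delta H_{s-1}=-Me_s,\qquad Ce_s=M^*\delta H_s .
\end{equation}
The functionals $H_{1/2},H_{3/2},\dots$ are linearly independent and in
involution for both operators. The whole structure descends to the fields
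$(u,\alpha)$, where $J$ is still local.

\medskip
The proof takes five steps.

\head{Step 1: the gradients} For $s\in\frac12+{\bf Z}$ define
\[
U_s=L^sD^{-3},\qquad V_s=p^{-1}D^3U_s,\qquad W_s=L^sq^{-1},\qquad
Z_s=p^{-1}D^3W_s .
\]
The operators $U_s,Z_s$ are odd and $V_s,W_s$ are even. By (\ref{pq}),
\begin{equation}\label{rel}
\begin{aligned}
D^3U_s&=pV_s,& U_sD^3&=W_sq,& DV_s&=qU_{s+1},& W_sD&=U_{s+1}p,\\
D^3W_s&=pZ_s,& V_sD^3&=Z_sq,& DZ_s&=qW_{s+1},& Z_sD&=V_{s+1}p.
\end{aligned}
\end{equation}
The variation of $H_s$ is $-\int\res(L^{s-1}\delta L)$, where
$\delta L=-q^{-1}\delta q\,L-LD^{-3}p^{-1}\delta p\,D^3$. Hence (\ref{res})
gives
\[
\delta H_s=(\xi_s,\eta_s)=(-\res V_s,\ \res W_s).
\]

\head{Step 2: the first structure} Put $A=(U_s)_+$ and $B=q^{-1}Dp^{-1}$, so
that $(L^s)_{\ge3}=AD^3$ and $L=BD^3$. Equation (\ref{lax}) is equivalent to
\begin{equation}\label{Binv}
(pD^{-1}q)_{t_s}=D^3A\,pD^{-1}q-pD^{-1}q\,AD^3 .
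\end{equation}
The right side equals $B^{-1}[(L^s)_{<3},L]D^{-3}B^{-1}$. The commutator has
order at most $4$ in $D$, so this operator has negative order. From
(\ref{rel}),
\[
Ap=(W_{s-1})_+D+\eta_{s-1},\qquad qA=D(V_{s-1})_++\xi_{s-1}.
\]
Inserting these in (\ref{Binv}) and keeping the negative part, we find that
the right side is
\[
(D^3\eta_{s-1})D^{-1}q+pD^{-1}(D^3\xi_{s-1}).
\]
Thus $(p,q)_{t_s}=J\delta H_{s-1}$ induces (\ref{lax}). We also see that
$\eta_{s-1}$ is the result $A(p)$ of applying $A$ to $p$.

For $s=\frac32$ the operator $(L^{3/2})_{\ge3}$ given in [4] has
\[
A=u^{\frac32}D^3+\tfrac32u^{\frac12}\alpha\p
+\big(\tfrac34u^{\frac12}u_x+\tfrac38u^{-\frac12}\alpha(Du)\big)D
+\big(\tfrac34u^{\frac12}\alpha_x+\tfrac38u^{-\frac12}\alpha(D\alpha)\big).
\]
With $l=\ln p$ and $\lambda=(Dl)$, its four terms contribute
\[
\lambda_x+l_x\lambda,\qquad -\tfrac32l_x\lambda,\qquad
\tfrac34u^{-1}u_x\lambda,\qquad
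-\tfrac34\lambda_x-\tfrac34u^{-1}u_x\lambda+\tfrac38l_x\lambda
\]
to $A(p)/(pu^{3/2})$. The sum is $\frac14\lambda_x-\frac18l_x\lambda$, so
$\eta_{1/2}=-\frac12q^{-3/2}D^3p^{-1/2}$. Since $\res L^s=q\eta_s$, we get
\[
H_{1/2}=\int q^{-1/2}D^3p^{-1/2}=\int p^{-1/2}D^3q^{-1/2},
\]
and (\ref{shd}) follows.

\head{Step 3: the recursion} We drop the index $s$ and mark the index $s+1$
by a prime. Let
\[
R_{ij}=\res(D^iUD^j),\qquad a_j=\res(VD^j),\qquad b_j=\res(D^jW),\qquad
z=\res Z .
\]
Then $a_0=-\xi$, $b_0=\eta$, and (\ref{res}), (\ref{rel}) give
\begin{gather}
DR_{ij}=R_{i+1,j}+(-1)^{i+j}R_{i,j+1},\qquad R_{3j}=pa_j,\qquad
R_{j3}=qb_j,\label{R}\\
a_{j+1}=(-1)^j(qR'_{0j}-Da_j),\qquad b_{j+1}=Db_j+(-1)^jpR'_{j0},\label{ab}\\
a_3=qz,\qquad b_3=pz,\qquad Dz=q\eta'-p\xi'.\label{z}
\end{gather}
Put $f=R_{00}$, $\mu=R_{10}$, $\nu=R_{01}$, $g=R_{11}$ and
$\sigma=\frac12(\mu-\nu)$. Since $Df=\mu+\nu$, this agrees with the notation
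in (\ref{M}). We claim that $e=(f,\sigma)$ satisfies (\ref{len2}).

The relations (\ref{R}) with $i+j\le2$ yield
\begin{gather*}
R_{20}=g+(D\mu),\qquad R_{02}=g-(D\nu),\qquad
R_{12}=-p\xi-\mu_x,\qquad R_{21}=q\eta+\nu_x,\\
Dg=q\eta-p\xi+\nu_x-\mu_x .
\end{gather*}
By (\ref{z}), the expression $g'-z-D(\nu'-\mu')$ is annihilated by $D$, so it
is a constant. It is homogeneous of degree $-s-1\ne0$ in $p$. Therefore
\begin{equation}\label{gz}
g'-z=D(\nu'-\mu').
\end{equation}
The relations (\ref{ab}) give in turn
\begin{align*}
a_1&=(D\xi)+qf',& b_1&=(D\eta)+pf',\\
a_2&=\xi_x+f'(Dq)+q\mu',& b_2&=\eta_x+f'(Dp)+p\nu',
\end{align*}
and
\begin{align*}
a_3&=q(g'-f'_x)-(D^3\xi)-f'q_x-\nu'(Dq),\\
b_3&=p(g'+f'_x)+(D^3\eta)+f'p_x+\mu'(Dp).
\end{align*}
In view of (\ref{gz}) and $f'_x=D(\mu'+\nu')$, the equations $b_3=pz$ and
$a_3=qz$ are the two rows of $J\delta H_s=-Me_{s+1}$.

Next, (\ref{R}) gives $R_{22}=R_{13}+DR_{12}=R_{31}-DR_{21}$, that is,
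\[
R_{22}-pqf'=q(D\eta)-D(p\xi)-(D^3\mu)=p(D\xi)-D(q\eta)-(D^3\nu).
\]
The equality of the last two expressions is the second row of
$Ce=M^*\delta H$. Their mean is
$-\frac12\big((Dp)\xi+(Dq)\eta+(D^3f)\big)$. Substituting it in
\[
DR_{22}=pa_2+qb_2=p\xi_x+q\eta_x+D(pqf')
\]
gives the first row. This proves (\ref{len2}) for every half-odd $s$.

Let $I(s,k)=\langle\delta H_s,J\delta H_k\rangle$. Both $J$ and $C$ are skew,
so
\[
I(s,k)=-\langle Ce_s,e_{k+1}\rangle=\langle e_s,Ce_{k+1}\rangle=I(s-1,k+1).
\]
Since $L^{-1/2}$ has order $-2$, we have $H_{-1/2}=0$. Hence every $I(s,k)$
vanishes, and by (\ref{len}) so do the brackets defined by $K$. At $\alpha=0$
the flows (\ref{lax}) are the nonzero flows of the HD hierarchy. So the $H_s$
with $s>0$ are nonzero, and they are independent because their degrees in $u$
differ.

\head{Step 4: the Jacobi identity} We obtain the whole pencil as one Dirac
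reduction. Proving a nonlocal Jacobi identity by Dirac reduction is a device
of Popowicz, used for the one-field operator in [7]. The algebra needed here
is the known small $N=4$ superconformal algebra [10]. We check its relations
in order to fix the constants.

For even $f$ let $\ell_w(f)=f\p+\frac12(Df)D+wf_x$. The bracket
$[f,g]=\ell_{-1}(f)g$ defines the centreless Neveu--Schwarz algebra. The
$\ell_w$ are its representations on densities of weight $w$, weights add
under multiplication, and $\int fD^5g$ is a cocycle. Direct expansion gives
\begin{equation}\label{ell}
D\,\ell_w(f)=\ell_{w+1/2}(f)\,D+w(D^3f),\qquad \int\ell_{1/2}(f)\beta=0 .
\end{equation}
Take a basis of $sl_2$ with $[E_0,E_\pm]=\pm E_\pm$, $[E_+,E_-]=E_0$, and the
invariant form with $(E_0,E_0)=(E_+,E_-)=1$. Then
$[X_1,[X_2,X_3]]=(X_1,X_2)X_3-(X_1,X_3)X_2$. For odd fields write
$\beta\circ\gamma=\beta(D\gamma)+\gamma(D\beta)$. Adjoin elements $\beta X$,
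$X\in sl_2$, with
\[
[f,\beta X]=\big(\ell_{-1/2}(f)\beta\big)X,\qquad
[\beta X,\gamma Y]=-2(X,Y)\beta\gamma+(\beta\circ\gamma)[X,Y].
\]
By (\ref{ell}), $\beta\circ\gamma$ has weight $-\frac12$ when $\beta,\gamma$
do, because the two terms containing $(D^3f)$ cancel. This gives the Jacobi
identity whenever an argument is of type $f$. For three arguments
$\beta_iX_i$ it reduces to
\[
\sum_{\rm cyclic}\beta_1(\beta_2\circ\beta_3)=0,\qquad
\beta_2\circ(\beta_3\circ\beta_1)-\beta_3\circ(\beta_2\circ\beta_1)
=-2\ell_{-1/2}(\beta_2\beta_3)\beta_1 .
\]
In the first sum the terms cancel in pairs. The second identity follows by
expanding with
$D(\beta\circ\gamma)=2(D\beta)(D\gamma)-\beta\gamma_x-\gamma\beta_x$.

Define a skew form by
\[
\omega(f,g)=\tfrac12\int fD^5g,\qquad \omega(f,\beta X)=0,\qquad
\omega(\beta X,\gamma Y)=2(X,Y)\int\beta D^3\gamma .
\]
Three applications of (\ref{ell}) give
$D^3\ell_{-1/2}(f)=\ell_1(f)D^3-\frac12(D^5f)$. Hence
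\[
\omega([f,\beta X],\gamma Y)+\omega(\beta X,[f,\gamma Y])
=(X,Y)\int\beta\gamma\,(D^5f)=\omega(f,[\beta X,\gamma Y]).
\]
Moreover,
\[
\sum_{\rm cyclic}\int(\beta_2\circ\beta_3)(D^3\beta_1)
=-\int D\big((D\beta_1)(D\beta_2)(D\beta_3)\big)=0 .
\]
So $\omega$ is a cocycle, and the Lie--Poisson bracket plus $c\,\omega$ is a
Poisson bracket for every constant $c$.

Let $(\tau,j,p,q)$ be the fields dual to the coefficients of
$f+\sigma E_0+\xi E_++\eta E_-$. Integration by parts shows that
$[f+\sigma E_0,\xi E_++\eta E_-]$ pairs with $(p,q)$ to give
$-\langle(\xi,\eta),M(f,\sigma)\rangle$. The bracket of two elements of the
first kind, or of two of the second kind, has no $E_\pm$ part. At $\tau=j=0$
the Hamiltonian operator is therefore
\[
\begin{pmatrix}P_{11}&P_{12}\\ P_{21}&P_{22}\end{pmatrix}
=\begin{pmatrix}cC&-M^*\\ M&2cJ\end{pmatrix}.
\]
Theorem 2.2 of [9] states that if $P_{11}$ is invertible as a matrix
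pseudodifferential operator, then $P_{22}-P_{21}P_{11}^{-1}P_{12}$, with the
first group of fields set to zero, is Hamiltonian. For general $\tau,j$, the
block $P_{11}$ is $cC$ plus terms linear in these fields. Its entries are
homogeneous when $D,j,\tau$ have weights $\frac12,1,\frac32$, so each extra
factor of a field lowers the order. Thus a geometric series inverts $P_{11}$
when $c\ne0$.

We conclude that $2cJ-c^{-1}K$ is Hamiltonian for all $c\neq0$. The Jacobi
identity is quadratic in the operator. Its coefficients of $c^2$, $c^{-2}$
and $c^0$ say that $J$ and $K$ are Hamiltonian and compatible.

\head{Step 5: the original fields} The operators $J,K$ and the functionals
$H_s$ are invariant under $(p,q)\to(cp,q/c)$. The invariant differential
functions of $p,q$ are the differential functions of $u,\alpha$. So both
brackets close on $u,\alpha$. These two fields satisfy no differential
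relation, and all the identities above pass to them. This completes the proof.

\medskip
The explicit form is shortest in the equivalent fields
\[
m=(pq)^{1/2}=u^{-1/2},\qquad
\phi=\tfrac12D\ln(p/q)=\frac{(Du)-2\alpha}{2u}.
\]
Conjugating $D^3$ by $(p/q)^{\pm1/2}$ gives $(D\pm\phi)^3=J_1\pm J_2$, where
$J_1=D^3+\phi(D\phi)$ and $J_2=\phi\p+\phi_x+(D\phi)D$. The chain rule turns
$J$ and $M$ into
\begin{gather*}
J=\frac12\begin{pmatrix}J_1&J_2m^{-1}D\\
Dm^{-1}J_2&Dm^{-1}J_1m^{-1}D\end{pmatrix},\\
M\begin{pmatrix}f\\ \sigma\end{pmatrix}=
\begin{pmatrix}\ell_1(f)m+m\sigma\phi\\
\ell_{1/2}(f)\phi+D\big(\sigma m^{-1}(Dm)\big)-2\sigma_x\end{pmatrix},
\end{gather*}
and again $K=-MC^{-1}M^*$. The equation studied in [6,7] is the reduction
$\phi=0$. There the upper left entries of $J$ and $K$ are the operators of
[7], up to constant factors.

\bigskip
Since HD has two local structures, one may hope for a better choice than $K$.
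We now rule this out, without assuming that the operator is supersymmetric or
even. Until the end of the proof of Theorem 2, $p,q,m$ denote the values of
these superfields at $\theta=0$, and $v,\pi_+,\pi_-$ denote the values of
$D\phi$, $D\ln p$, $D\ln q$. The four fields $(m,v,\pi_+,\pi_-)$ are related
to the components of $(u,\alpha)$ by a differential substitution with a
differential inverse.

By a {\em local} operator we mean a matrix differential operator whose
coefficients are analytic in $m>0$, polynomial in the other fields and in all
derivatives, and free of explicit $x$ and $t$. If sHD is Hamiltonian with
operator $N$, then its flow preserves $N$:
\begin{equation}\label{N}
N_t=FN+NF^*,
\end{equation}
where $F$ is the linearization of the system.

\head{Theorem 2} Every skew local operator $N$, even or odd, which satisfies
(\ref{N}) is a constant multiple of $J$. In particular sHD has only one local
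Hamiltonian structure, up to a constant factor.

\medskip
For the proof we write (\ref{shd}) in components:
\begin{equation}\label{comp}
\begin{aligned}
p_t&=-\tfrac12\Big(q^{-3/2}(p^{-1/2})_{xx}
+\tfrac34q^{-3/2}\pi_-(p^{-1/2}\pi_+)_x\Big)_x,\\
(p\pi_+)_t&=\tfrac14\Big(q^{-3/2}(p^{-1/2}\pi_+)_x\Big)_{xx}.
\end{aligned}
\end{equation}
The other two equations follow from $p\leftrightarrow q$,
$\pi_+\leftrightarrow\pi_-$. At $\pi_\pm=0$ we obtain
\begin{equation}\label{bos}
\begin{aligned}
m_t&=\big(\tfrac14m^{-3}m_{xx}-\tfrac38m^{-4}m_x^2\big)_x,\\
v_t&=\big(\tfrac14(m^{-3}v_x)_x+\tfrac38m^{-5}m_x^2v-\tfrac18m^{-3}v^3\big)_x.
\end{aligned}
\end{equation}
Let $N^0$ be the value of $N$ at the vacuum $m=1$, $v=\pi_\pm=0$, where
$F=\frac14\p^3$.

\head{Step 1: $N^0=0$ implies $N=0$} We use the familiar argument of the
symbolic method [11]. Expand $N$ in powers of $m-1,v,\pi_\pm$ and their
derivatives. Suppose that its lowest nonzero part has degree $d\ge1$.
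Evaluate this part on fields $e^{l_1x},\dots,e^{l_dx}$, with independent
amplitudes of the proper parities, and apply it to $e^{kx}$. It is then
described by polynomials in $k,l_1,\dots,l_d$. The degree $d$ part of
(\ref{N}) says that these vanish after multiplication by
\[
(k+l_1+\dots+l_d)^3-k^3-l_1^3-\dots-l_d^3 .
\]
This factor is nonzero, a contradiction. The same argument applies to the
system (\ref{bos}).

\head{Step 2: $N^0_{mm}$ determines $N^0$} Consider the constant solution
$m=1$, $v=c$, $\pi_\pm=0$, for which $p=1/q=e^{cx-c^3t/8}$. By (\ref{comp})
and (\ref{bos}), $F$ is diagonal there in the variables
$(\delta m,\ \delta v-c\,\delta m,\ \delta\pi_+,\ \delta\pi_-)$, with entries
\[
\tfrac14\p^3,\qquad \tfrac14\p^3-\tfrac38c^2\p,\qquad
\tfrac14\p^3+\tfrac38c\,\p^2,\qquad \tfrac14\p^3-\tfrac38c\,\p^2 .
\]
In these variables (\ref{N}) reads $(F_i(\p)+F_j(-\p))N_{ij}=0$. For $c\neq0$
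the first factor vanishes only for the pairs $mm$, $vv$, $+-$ and $-+$.
Letting $c\to0$, we see that all other entries of $N^0$ are zero.

Now take the constant solution $m=1$, $v=\pi_+=0$, $\pi_-=\epsilon$, with
$\epsilon$ odd. The nonzero entries of $F-\frac14\p^3$ are
\[
F_{m+}=-\tfrac3{16}\epsilon\p^2,\qquad F_{v+}=-\tfrac3{16}\epsilon\p^3,\qquad
F_{-m}=-\tfrac38\epsilon\p^3,\qquad F_{-v}=\tfrac38\epsilon\p^2 .
\]
Here $N$ has constant coefficients, so $\frac14\p^3$ drops out of (\ref{N}).
The entries $(m,-)$ and $(v,-)$ of that equation give
\[
N^0_{+-}=\pm2\p N^0_{mm},\qquad 2N^0_{vv}=\pm\p N^0_{+-},
\]
with signs that we shall not need. Together with skew symmetry, these show
that $N^0_{mm}=0$ implies $N^0=0$.

\head{Step 3: a consequence of locality} Let $Q$ be the $(m,v)$ block of $N$
at $\pi_\pm=0$. It satisfies (\ref{N}) for the system (\ref{bos}). That system
is Hamiltonian for the bosonic part of $J$ and conserves $2\int m\,dx$. It
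therefore commutes with the flow generated by this integral, namely
$p_{t'}=(\sqrt{p/q})_x$, $q_{t'}=(\sqrt{q/p})_x$, or
\[
m_{t'}=0,\qquad v_{t'}=(v/m)_x .
\]
Let $G$ be the linearization of this flow. The Lie derivative
$Q_{t'}-GQ-QG^*$ again satisfies (\ref{N}). It vanishes at the vacuum, where
$Q$ is diagonal and $G={\rm diag}(0,\p)$. By Step 1 it is zero. Its first
column gives the operator identities
\[
(Q_{mm})_{t'}=0,\qquad
(Q_{vm})_{t'}=\p\,m^{-1}Q_{vm}-\p\,vm^{-2}Q_{mm}.
\]
Hence $Y=Q_{vm}-\p\,vm^{-1}\p^{-1}Q_{mm}$ satisfies $Y_{t'}=\p\,m^{-1}Y$. If
$Y\ne0$, the right side has higher order than the left. So $Y=0$, that is,
\[
Q_{vm}=vm^{-1}Q_{mm}+(v/m)_x\,\p^{-1}Q_{mm}.
\]
Since $Q_{vm}$ is a differential operator, so is $\p^{-1}Q_{mm}$. By skew
symmetry, $Q_{mm}$ annihilates the constant $1$.

\head{Step 4: $N^0_{mm}$ is a multiple of $\p$} Set $v=0$. The linearization
of the first equation of (\ref{bos}) is $\frac14\p S$, where $S$ is
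$\p\,m^{-3}\p$ plus a function. So
\[
4(Q_{mm})_t=\p SQ_{mm}-Q_{mm}S\p .
\]
Take $m=1+E$ with $E=a\,e^{lx+l^3t/4}$, and work modulo $a^2$. Then
\[
Se^{kx}=\big(k^2-3(k^2+kl+l^2)E\big)e^{kx},\qquad
Q_{mm}e^{kx}=\big(k\,n(k)+b(k,l)E\big)e^{kx}
\]
for some polynomials $n,b$. Comparing the coefficients of $E$ and cancelling
$3k(k+l)$, we get
\[
l\,b(k,l)=(k^2+kl+l^2)\big(n(k)-n(k+l)\big).
\]
Step 3 gives $b(0,l)=0$. Hence $n$ is constant.

The operator $J$ satisfies (\ref{N}), and $J^0_{mm}$ is a nonzero multiple of
$\p$. So we can choose $c$ with $(N-cJ)^0_{mm}=0$. Steps 2 and 1 then give
$N=cJ$, which proves Theorem 2.

\bigskip
We turn to the general operator and the four classes of flows of [4]:
\begin{equation}\label{gen}
L=\sum_{i=0}^nu_iD^{2i}+\sum_{i=1}^n\alpha_iD^{2i-1},\qquad
L_{t_k}=[(\Lambda^k)_{\ge r},L],\qquad \Lambda=L^{1/n}.
\end{equation}
Here $u_n>0$, and $\Lambda$ is the unique even root with positive leading
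coefficient. Positivity refers to the numerical part of a field. The classes
$r=0$ and $r=1$ are known to be gauge related [12].

Let ${\cal F}_j$ consist of the operators of order at most $2j$ in $D$. The
commutator of even elements of ${\cal F}_i$ and ${\cal F}_j$ lies in
${\cal F}_{i+j-1}$. The even part of ${\cal F}_1/{\cal F}_0$ is the Lie algebra
of vector fields $f\p+\beta D$. Put $P_k=(\Lambda^k)_{\ge r}$ and
$T_k=(\Lambda^k)_{<r}$. From $\p_{t_k}P_l=[P_k,\Lambda^l]_{\ge r}$ we get
\begin{equation}\label{zc}
\p_{t_k}P_l-\p_{t_l}P_k-[P_k,P_l]=-[T_k,T_l]_{\ge r},
\end{equation}
and $[\p_{t_k},\p_{t_l}]L$ is the commutator of this operator with $L$.

\head{Case $r=2$} No two distinct flows commute, for any $n$. Indeed,
$T_k\equiv\beta_kD$ modulo ${\cal F}_0$ with $\beta_k$ odd, so (\ref{zc})
equals $2\beta_k\beta_l\p$. At $L=(\p+\gamma D)^n$ we have
$\beta_k=\p^{k-1}\gamma+O(\gamma^2)$. Hence
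\[
[\p_{t_k},\p_{t_l}]u_n
=-2n\big((\p^{k-1}\gamma)(\p^{l-1}\gamma)\big)_x+O(\gamma^3),
\]
which is nonzero for $k\ne l$. The usual proof of commutativity, invoked in
[4], fails because the operators of order less than $2$ do not form a Lie
algebra. This agrees with the remark in [5] that only $r=0,1,3$ should be
used.

\head{Case $r=3$} Now $T_k\in{\cal F}_1$, so (\ref{zc}) vanishes and the flows
commute. The next theorem extends the bosonic construction of Oevel and
Rogers [13] and the superconformal one of [6]. We work locally, with smooth
fields and finitely many times $t_k$, $k\ge2$.

\head{Theorem 3} (i) Let $L$ solve the $r=0$ flows. Let $h_0,h_1$ (even) and
$\chi$ (odd) solve $\psi_{t_k}=(\Lambda^k)_+\psi$. Suppose that $h_0$ is
invertible and that
\[
y=h_1/h_0,\qquad \vartheta=\chi/h_0
\]
are coordinates with $y_x>0$. Then $h_0^{-1}Lh_0$ solves the $r=1$ flows in
the coordinates $(x,\theta)$, and the $r=3$ flows in the coordinates
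$(y,\vartheta)$.

(ii) Every solution of the $r=3$ flows arises locally in this way from a
solution of the $r=0$ flows with $u_n=1$, $\alpha_n=u_{n-1}=0$.

(iii) The $r=3$ solution satisfies $u_1=\alpha_1=u_0=0$ if and only if
$Lh_0=Lh_1=L\chi=0$.

\medskip
The proof rests on two facts. First, a differential operator has no terms
below $D^3$ exactly when it annihilates $1,\theta,x$. This already gives
(iii). Second, the spaces ${\cal F}_j$ do not depend on the coordinates. To see
this, note that $\p_y$ and $\tilde D=\p_\vartheta+\vartheta\p_y$ form a basis
of the vector fields, and that $\p_y$ has an inverse in ${\cal F}_{-1}$. So
$\p_y^j$ and $\p_y^{j-1}\tilde D$ form a basis of
${\cal F}_j/{\cal F}_{j-1}$. Each element of ${\cal F}_j$ therefore has a unique
expansion in the powers $\tilde D^i$, $i\le2j$.

For (i), put $\tilde\Lambda=h_0^{-1}\Lambda h_0$ and write
\[
h_0^{-1}\big(\p_{t_k}-(\Lambda^k)_+\big)h_0
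=\p_{t_k}-P_k'=\tilde\p_k-P_k'',
\]
where $\tilde\p_k$ is the time derivative at fixed $y,\vartheta$. This
operator commutes with $\tilde\Lambda$ and annihilates $1,y,\vartheta$. The
operator $P'_k$ is differential, annihilates $1$, and is congruent to
$\tilde\Lambda^k$ modulo ${\cal F}_0$. So $P'_k=(\tilde\Lambda^k)_{\ge1}$. The
operator $P''_k$ differs from $P'_k$ by a vector field. It is therefore
differential and congruent to $\tilde\Lambda^k$ modulo ${\cal F}_1$, and it
annihilates $1,y,\vartheta$. So $P''_k=(\tilde\Lambda^k)_{\ge3}$ in the new
coordinates. The leading coefficient of $\tilde\Lambda$ is still positive
there, since $y_x>0$.

For (ii), let $L$ solve the $r=3$ flows in $(x,\theta)$. By (\ref{zc}), the
operators $\Lambda$ and $\p_{t_k}-P_k$ commute with each other. Hence so do
\[
\Lambda,\qquad \nabla_k=\p_{t_k}-P_k+\Lambda^k=\p_{t_k}+T_k .
\]
Modulo ${\cal F}_0$ these are commuting, pointwise independent, even vector
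fields on the space of $(x,\theta,t)$. Their joint flow, started on an odd
line $x=x^0$, $t=t^0$, defines local coordinates $(y,\vartheta,t)$ in which
they become $\p_y$ and $\tilde\p_k$. Thus
\[
\Lambda=\p_y+g_1+\cdots,\qquad \nabla_k=\tilde\p_k+g_k+\cdots,
\]
where the dots have negative order in $\tilde D$. The terms of order zero in
the commutators show that $g_1dy+\sum g_kdt_k$ is closed at fixed
$\vartheta$. Write this form as $d\ln h_0$. Then
$\hat\Lambda=h_0\Lambda h_0^{-1}$ and $h_0\nabla_kh_0^{-1}$ differ from $\p_y$
and $\tilde\p_k$ by operators of negative order. The first property gives the
stated form of $\hat\Lambda^n$. Since $h_0(\p_{t_k}-P_k)h_0^{-1}$ is a
differential operator, the second gives
\[
h_0(\p_{t_k}-P_k)h_0^{-1}=\tilde\p_k-(\hat\Lambda^k)_+ .
\]
This operator commutes with $\hat\Lambda$ and annihilates $h_0$, $h_0x$ and
$h_0\theta$. So $\hat\Lambda^n$ solves the $r=0$ flows, and construction (i)
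with these three functions returns $L$. The proof is complete.

\bigskip
Three remarks close the Note.

(1). For $n=2$, Theorem 3 produces every local solution of sHD from the
two-field Manin--Radul KdV system with Lax operator $\p^2+\beta D+w$. Two
choices of $(h_0,h_1,\chi)$ in the kernel of the same operator give a
B\"acklund transformation of sHD.

(2). The form (\ref{shd}) shows that sHD has a second supersymmetry,
$\delta p=\epsilon(Dp)$, $\delta q=-\epsilon(Dq)$. Indeed $D^3$ anticommutes
with $\epsilon D$, so it takes a field transforming like $p$ to one
transforming like $q$, and conversely.

(3). Theorems 1 and 2 concern the operator $u\p^2+\alpha\p D$. The
Hamiltonian structures of the $r=3$ flows with $n\ge3$ are not determined
here.

\bigskip
{\bf References}

\begin{flushleft}
\small
[1] Manin Yu I and Radul A O 1985 {\em Commun. Math. Phys.} {\bf 98} 65.

[2] Mathieu P 1988 {\em J. Math. Phys.} {\bf 29} 2499.

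[3] Oevel W and Popowicz Z 1991 {\em Commun. Math. Phys.} {\bf 139} 441.

[4] Liu Q P 1995 {\em J. Phys. A} {\bf 28} L245 (solv-int/9503001).

[5] Brunelli J C, Das A and Popowicz Z 2003 {\em J. Math. Phys.} {\bf 44}
4756.

[6] Liu Q P, Popowicz Z and Tian K 2010 {\em J. Math. Phys.} {\bf 51} 093511.

[7] Liu Q P, Popowicz Z and Tian K 2010 The even and odd supersymmetric
Hunter--Saxton and Liouville equations, arXiv:1005.3109.

[8] Tian K and Liu Q P 2011 arXiv:1108.2110; Tian K, Popowicz Z and Liu Q P
2011 arXiv:1110.2023.

[9] De Sole A, Kac V G and Valeri D 2014 {\em Commun. Math. Phys.} {\bf 331}
1155 (arXiv:1306.6589).

[10] Ademollo M {\em et al} 1976 {\em Phys. Lett.} {\bf 62B} 105; Delduc F,
Ivanov E and Krivonos S 1996 {\em J. Math. Phys.} {\bf 37} 1356.

[11] Sanders J A and Wang J P 1998 {\em J. Differential Equations} {\bf 147}
410; Tian K and Wang J P 2016 arXiv:1607.03947.

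[12] Inami T and Kanno H 1992 {\em Int. J. Mod. Phys. A} {\bf 7} (Suppl. 1A)
419.

[13] Oevel W and Rogers C 1993 {\em Rev. Math. Phys.} {\bf 5} 299.
\end{flushleft}
\end{document}
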